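\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathcal{G}}
\newcommand{\ul}{\underline}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oG}{\overline{B\Gamma}_n}

\title{Abstract Symmetries of Dixmier-Douady Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}
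\begin{document}
\maketitle

\begin{abstract}
We study when the diffeomorphism group of a closed oriented manifold $M$ acts on a gerbe over $M$, with no continuity assumed. A Dixmier-Douady gerbe admits such an action exactly when it admits one that preserves a flat connection. For higher gerbes we show that the only further possibility comes from the Pontryagin classes. As an application, the abstract 2-group of symmetries of a gerbe determines $M$, and determines the Dixmier-Douady class up to sign and torsion. We prove parallel results for the automorphism group of an exact Courant algebroid.
\end{abstract}

\section{Introduction}

A gerbe $\CC$ over a manifold $M$ has a class $c\in H^3(M,\Z)$ and a 2-group $\Sym(\CC)$ of symmetries. The latter is an extension
\begin{equation}\label{seq}
1\to \mathrm{Bund}_M(\T)\to \Sym(\CC)\to \Diff(M)_c\to 1
\end{equation}
of the group of diffeomorphisms preserving $c$ by the 2-group of circle bundles. Collier \cite{Co} constructed the infinitesimal version of (\ref{seq}), and observed that the curvature obstructs splitting it by means of a connective structure and a curving. In this paper we ask when (\ref{seq}) itself splits, and how much of $\CC$ it remembers. For both questions we discard the topology of the groups involved.

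Much is now known about these extensions. Their Lie 2-algebras are studied in \cite{FRS}\cite{KV}, and for general higher bundles in \cite{BMNS}. Bunk, M\"uller and Szabo \cite{BMS} make (\ref{seq}) into a smooth extension and identify its splittings with equivariant structures. Related Lie groups are constructed in \cite{RT}\cite{He}\cite{JK}. On the infinitesimal level, the work of Losik and of De Wilde and Lecomte (see \cite{Fu}\cite{DL}) describes the map from de Rham cohomology to the cohomology of vector fields with coefficients in functions, and its kernel is governed by the Pontryagin classes. These results do not exclude a discontinuous splitting of (\ref{seq}), since such a splitting cannot be differentiated. For bundles with finite-dimensional fibres one can appeal to automatic continuity \cite{Hu}\cite{CM}, but those theorems do not apply to gerbes.

Let $M$ be closed, connected and oriented, of dimension $n$. Let $G$ be a group of orientation-preserving diffeomorphisms containing the identity component $\Diff_0(M)$, and let $G^\delta$ be $G$ with the discrete topology. Our main result, theorem (\ref{main}), concerns higher gerbes, with classes $c\in H^k(M,\Z)$ for any $k\ge2$. It says that $G^\delta$ acts on such a gerbe if and only if
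\begin{enumerate}
\item $c$ extends to an integral class on the Borel construction $EG^\delta\times_{G^\delta}M$, and
\item the extension can be chosen so that its real class becomes exact once primitives of the Pontryagin forms are adjoined.
\end{enumerate}
For $k\le 10$ the second condition says that the real class lies in the Pontryagin ideal. It is familiar that a Chern-Simons gerbe of $TM$ is covariant under all diffeomorphisms. The theorem says that, apart from flat gerbes, this is the only mechanism, even for discontinuous actions.

In degree three there are no Pontryagin classes. We deduce that (\ref{seq}) splits over $G^\delta$ exactly when $\CC$ has an equivariant flat connection. For $G=\Diff_0(M)$ and $n\not\equiv1\pmod4$ this becomes a criterion in classical homotopy theory: $c$ must be torsion, and must vanish on the torsion classes in $H_2(M,\Z)$ that are swept out by loops and spheres of diffeomorphisms. In these dimensions an abstract action therefore exists only if a smooth one does. In every dimension, a single finitely generated subgroup of $\Diff_0(M)$ already fails to act on all non-torsion gerbes.

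We then prove that an abstract equivalence $\Sym(\CC)\simeq\Sym(\CC')$ yields a diffeomorphism $w$ of the underlying manifolds with
\begin{equation}
w^*c'=\pm c\quad\text{modulo torsion.}
\end{equation}
Neither the sign nor the words ``modulo torsion'' can be omitted. Similarly, the abstract automorphism group of an exact Courant algebroid determines the manifold, and determines the \v{S}evera class up to scale.

The method is to detect cohomology classes on compact leaves of flat $M$-bundles. A compact leaf has a flat normal bundle, which Bestvina, Church and Souto \cite{BCS} used to obstruct group actions. We need the converse principle, that compact leaves are abundant subject to this constraint. We obtain it from the theorem of Mather and Thurston.

Two points are left open. When $n\equiv1\pmod 4$ we prove only that the classical criterion above is sufficient. For $k\geq4$ our criterion involves the Borel construction of the discrete group, and we do not replace it by that of the topological group. Both points lead to open cases of the Haefliger-Thurston conjecture, for which see \cite{N2}.

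The paper is arranged as follows. In \S\ref{circle} we explain the idea for circle bundles. In \S\ref{equiv} we recall the cohomological description of equivariant gerbes, and in \S\ref{derham} we restate it with differential forms. In \S\ref{point} we study diffeomorphisms fixing a point, and in \S\ref{higher} we prove the main theorem. The splitting problem is treated in \S\ref{split}, the reconstruction theorem in \S\ref{recover}, and Courant algebroids in \S\ref{courant}. An appendix contains a homological lemma needed in \S\ref{split}.

\begin{rem}
We use gerbes only through their classification by sheaf cohomology \cite{Br1}\cite{Bre}. The results therefore apply equally to sheaves of groupoids, to bundle gerbes and to \v{C}ech cocycles. Throughout, $M$, $n$ and $G$ are as above.
\end{rem}

\section{Abstract Symmetries of Circle Bundles}\label{circle}

Suppose that $G^\delta$ acts on a principal $\T$-bundle $P\to M$, covering its action on $M$. Then $P$ extends to a circle bundle $\tilde P$ over the Borel construction $X=EG^\delta\times_{G^\delta}M$.

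Let $\Sigma$ be a closed oriented surface, and let $\pi_1\Sigma\to G^\delta$ be a homomorphism whose image fixes a point $x$. It defines a flat $M$-bundle over $\Sigma$, in which $x$ gives a compact leaf. The group $\pi_1\Sigma$ acts on the fibre $P_x$ by a character. Hence $\tilde P$ is flat along the leaf, and has degree zero there. It follows that $c_1(P)$ vanishes on every class in $H_2(M,\Z)$ that becomes homologous in $X$ to such a leaf. No continuity has been used.

The same reasoning applies in any degree, so the problem is to find enough compact leaves. There is one visible restriction. The derivative at $x$ makes the vertical tangent bundle flat along a leaf, so its real Pontryagin classes vanish there. We will see that in degrees at most $n$ there is no other restriction. In particular the Euler class imposes none, because flat bundles can have non-zero Euler number \cite{Mi}.

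\section{Equivariant gerbes}\label{equiv}

Let $\Lambda$ be a discrete group acting smoothly on $M$, and let $B$ be a connected space with a map to $B\Lambda$. We write $X_B\to B$ for the associated flat $M$-bundle. We represent $B$ by a simplicial set over the nerve of $\Lambda$, so that $X_B$ is the realization of a simplicial manifold with terms $B_p\times M$.

For a $\Lambda$-equivariant sheaf $F$ on $M$, let $H^*_B(M,F)$ be the sheaf cohomology of this simplicial manifold. There is a spectral sequence
\begin{equation}\label{ss}
E_2^{p,q}=H^p(B,H^q(M,F))\ \Longrightarrow\ H^{p+q}_B(M,F).
\end{equation}
If $F$ is constant, then $H^*_B(M,F)=H^*(X_B,F)$. The sheaf $\ul\R$ of smooth real functions is fine, so $H^*_B(M,\ul\R)=H^*(B,C^\infty(M))$.

\begin{definition}
The \emph{anomaly} is the map
\[
\alpha:H^k(X_B,\R)\to H^k(B,C^\infty(M))
\]
induced by the inclusion of the locally constant functions in $\ul\R$.
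\end{definition}

Let $\ul\T$ be the sheaf of smooth circle-valued functions. Gerbes of degree $k\ge2$ are classified by $H^{k-1}(M,\ul\T)\cong H^k(M,\Z)$. Circle bundles have degree two and Dixmier-Douady gerbes have degree three.

\begin{definition}
A gerbe of degree $k$ is \emph{equivariant over $B$} if its class lies in the image of $H^{k-1}_B(M,\ul\T)\to H^{k-1}(M,\ul\T)$.
\end{definition}

For $B=B\Lambda$ this is the usual condition that $\Lambda$ act on the gerbe \cite{Br2}\cite{Go}. The exponential sequence $0\to\Z\to\ul\R\to\ul\T\to0$ gives the following at once.

\begin{lemma}\label{exp}
A gerbe with class $c\in H^k(M,\Z)$ is equivariant over $B$ if and only if $c$ is the restriction of a class $\tilde c\in H^k(X_B,\Z)$ with $\alpha(\tilde c_\R)=0$.
\end{lemma}

We recall how this relates to (\ref{seq}). The Dixmier-Douady gerbes on $M$ form a 2-groupoid. Its classifying space is the space associated to the complex $\tau_{\le2}R\Gamma(M,\ul\T)[2]$, compatibly with the action of diffeomorphisms. The space $B\Sym(\CC)$ is the component of $\CC$ in the homotopy quotient of this space by $\Diff(M)^\delta$. Thus $\Pi=\pi_1B\Sym(\CC)$ is an extension
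\begin{equation}\label{Pi}
0\to H^2(M,\Z)\to\Pi\to\Diff(M)_c\to1,
\end{equation}
and $\pi_2B\Sym(\CC)=C^\infty(M,\T)$. The group $\Pi$ acts on $H^2(M,\Z)$ and on $C^\infty(M,\T)$ through $\Diff(M)_c$.

\begin{rem}\label{obs}
A map $B\to B\Diff(M)_c^\delta$ lifts to $B\Sym(\CC)$ exactly when $\CC$ is equivariant over $B$. The two successive obstructions to a lift are the differentials $d_2c$ and $d_3c$ in (\ref{ss}) for $F=\ul\T$, up to universal signs. In particular, (\ref{seq}) splits over a subgroup $\Lambda$ exactly when $\CC$ is equivariant over $B\Lambda$.
\end{rem}

\section{The de Rham picture}\label{derham}

Write $X=X_B$. The cohomology $H^*(X,\R)$ is computed by the double complex $C^p(B,\Omega^q(M))$, and $\alpha$ is induced by the projection to the part with $q=0$.

We also need a commutative model. Let $A(X)$ be Dupont's algebra of compatible families of forms on the manifolds $\Delta^p\times B_p\times M$. It is bigraded by the degrees along $\Delta^p$ and along $M$. For each $q$, integration over simplices is a quasi-isomorphism $A^{*,q}(X)\to C^*(B,\Omega^q(M))$ \cite{Du}. Hence $\alpha$ is also induced by the homomorphism of differential algebras
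\begin{equation}\label{leaf}
A(X)\to A^{*,0}(X)
\end{equation}
that restricts a form to the leaves $\Delta^p\times\{\sigma\}\times\{y\}$.

Let $T\to X$ be the vertical tangent bundle, and fix a connection on $TM$. Over each simplex, the vertices determine translates $\nabla_0,\dots,\nabla_p$ of this connection. Using barycentric coordinates, the connections $\sum t_j\nabla_j$ fit together to a connection on $T$. It is trivial along every leaf. Its Pontryagin forms $p_i\in A^{4i}(X)$ therefore lie in the kernel of (\ref{leaf}). This is the first case of Bott's vanishing theorem \cite{Bo}.

\begin{definition}
Let $K(X)$ be the differential graded algebra
\[
K(X)=A(X)\otimes{\textstyle\bigwedge}(h_i:\ 4\le4i\le n),\qquad \deg h_i=4i-1,\qquad dh_i=p_i .
\]
A class in $H^k(X,\R)$ is \emph{Pontryagin exact} if its image in $H^k(K(X))$ is zero.
\end{definition}

The notion does not depend on the connection. Taking $B$ to be a point defines it for classes on $M$.

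\begin{rem}\label{low}
For $k\le3$ only the zero class is Pontryagin exact. For $k\le10$ a primitive has the form $b_0+h_1b_1+h_2b_2$, with $b_1$ and $b_2$ necessarily closed. So in this range the Pontryagin exact classes are those in the ideal generated by the Pontryagin classes. In higher degrees, Massey products with Pontryagin classes can also occur.
\end{rem}

\begin{proposition}\label{easy}
If $a$ is Pontryagin exact, then $\alpha(a)=0$.
\end{proposition}
\begin{proof}
Since (\ref{leaf}) kills each $p_i$, it extends to a chain map $K(X)\to A^{*,0}(X)$ sending each $h_i$ to zero. Thus $\alpha$ factors through $H^*(K(X))$.
\end{proof}

\section{Symmetries fixing a point}\label{point}

For a topological group $H$, let $\oB H$ be the homotopy fibre of $BH^\delta\to BH$. It depends only on the identity component of $H$. We abbreviate $\oB G=\oB\Diff_0(M)$ to $\oB$. The bundle $X_{\oB}$ is topologically a product $\oB\times M$, and its vertical tangent bundle is pulled back from $M$.

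Let $B\Gamma_n^+$ be Haefliger's classifying space for transversely oriented foliations of codimension $n$. Let $\oG$ be the homotopy fibre of the normal bundle map $B\Gamma_n^+\to BSO(n)$. For an oriented $n$-manifold $U$, the foliation by points gives a lift to $B\Gamma^+_n$ of the map classifying $TU$. Let $\Sect_c(U)$ be the space of lifts that agree with this one outside a compact set. We use the following results of Mather and Thurston \cite{Th}; for proofs of (1) see also \cite{Ma}\cite{Me}\cite{N1}.

\begin{theorem}\label{MT}
\begin{enumerate}
\item[(1)] Let $U$ be the interior of a compact oriented $n$-manifold. The map $\oB\Diff_c(U)\to\Sect_c(U)$ that classifies the horizontal foliation is an isomorphism on integral homology. It is natural for open embeddings.
\item[(2)] The space $\oG$ is $(n+1)$-connected.
\item[(3)] The group $\Diff_0(M)$ is simple, and $H_1(\oB,\Z)=0$.
\end{enumerate}
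\end{theorem}

\begin{notation}
Fix $x\in M$ and an oriented chart centred at $x$. Let
\[
G_1\subset G_{\rm lin}\subset G_x
\]
be the subgroups of $G$ whose elements are, respectively, the identity near $x$, linear near $x$, and fixed at $x$. We topologize $G_1$ as an open subgroup of $\Diff_c(M\setminus x)$. All fibre products of spaces below are homotopy fibre products.
\end{notation}

Let $B$ be either $BG^\delta$ or $\oB$. Let $P\to X=X_B$ be the oriented frame bundle of $T$, and put $B_1=B\times_{BG^\delta}BG_1^\delta$. The coordinate frame at $x$ is fixed by $G_1$, so it defines a map $B_1\to P$.

\begin{proposition}\label{key}
$H_i(P,B_1;\Z)=0$ for $i\le n+1$.
\end{proposition}
\begin{proof}
Evaluation at $x$ is a fibration $\Sect_c(M)\to\oG$, and its fibre is weakly equivalent to $\Sect_c(M\setminus x)$. By part (2) of theorem (\ref{MT}), the inclusion of this fibre is $(n+1)$-connected. By part (1), the map
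\begin{equation}\label{fib}
\oB G_1\to\oB G
\end{equation}
has zero relative homology in degrees at most $n+1$.

The group $G$ acts transitively on the oriented frames of $M$. By uniqueness of tubular neighbourhoods, $G_1$ is weakly equivalent to the stabilizer of a frame. So the vertical frame bundle of the universal $M$-bundle over $BG$ is weakly equivalent to $BG_1$.

Write $B=S\times_{BG}BG^\delta$, where $S$ is $BG$ or a point, and put $Q=S\times_{BG}BG_1$. Then
\[
B_1\simeq Q\times_{BG_1}BG_1^\delta,\qquad P\simeq Q\times_{BG}BG^\delta .
\]
Thus $B_1\to P$ is a map of fibrations over $Q$, given on fibres by (\ref{fib}). The relative Serre spectral sequence proves the claim.
\end{proof}

The next lemma is the general form of the argument in \S\ref{circle}.

\begin{lemma}\label{leaflemma}
Let $\Lambda$ be any discrete group acting smoothly on $M$, and let $B\to B\Lambda$ be any map. Suppose that $Y\to B$ is a map whose composite to $B\Lambda$ is lifted to $B\Lambda_x$, where $\Lambda_x$ is the stabilizer of $x$. Let $s:Y\to X_B$ be the map defined by $x$. If $\alpha(a)=0$, then $s^*a=0$.
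\end{lemma}
\begin{proof}
Evaluation at $x$ is a $\Lambda_x$-equivariant map $C^\infty(M)\to\R$. The map $s^*$ is the composite
\[
H^k(X_B,\R)\xrightarrow{\ \alpha\ }H^k(B,C^\infty(M))\to H^k(Y,C^\infty(M))\to H^k(Y,\R).\qedhere
\]
\end{proof}

\section{Symmetries of higher gerbes}\label{higher}

\begin{theorem}\label{main}
Let $B$ be $BG^\delta$ or $\oB$, and let $X=X_B$.
\begin{enumerate}
\item[(1)] For $k\le n$, a class $a\in H^k(X,\R)$ has $\alpha(a)=0$ if and only if it is Pontryagin exact.
\item[(2)] For any $k\ge2$, a gerbe with class $c\in H^k(M,\Z)$ is equivariant over $B$ if and only if $c$ extends to a class $\tilde c\in H^k(X,\Z)$ such that $\tilde c_\R$ is Pontryagin exact.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\le n$, part (2) follows from part (1) and lemma (\ref{exp}). For $k>n$ we have $c=0$, and both conditions hold. Proposition (\ref{easy}) gives one direction of (1). So suppose that $k\le n$ and $\alpha(a)=0$.

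We first choose an auxiliary flat bundle, whose purpose is to detect the Euler class. If $n$ is odd, let $N$ be a point and let $V=\R^n$. If $n$ is even, let $N$ be a product of $n/2$ surfaces of genus two, and let $V\to N$ be a product of flat oriented plane bundles with non-zero Euler numbers \cite{Mi}. In both cases $V$ is classified by a map $N\to BL^\delta$, where $L=GL_n^+(\R)$, and its Pontryagin forms vanish. For $n$ even, $e(V)\neq0$ in $H^n(N,\R)$.

Every element of $L$ agrees near the origin with a diffeomorphism of $\R^n$ that is isotopic to the identity with compact support. The derivative at $x$ therefore gives an exact sequence
\[
1\to G_1^\delta\to G_{\rm lin}^\delta\to L^\delta\to1 .
\]
Put
\[
Y=B\times_{BG^\delta}BG_{\rm lin}^\delta\times_{BL^\delta}N,
\]
and let $W\to X\times N$ be the bundle of orientation-preserving linear isomorphisms from $V$ to $T$. The point $x$ defines a map $s:Y\to X$, and $s^*T$ is identified with the pullback of $V$. This gives a map $Y\to W$ over $N$. On homotopy fibres over $N$ it is the map $B_1\to P$.

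By proposition (\ref{key}) and the relative Serre spectral sequence, $H_i(W,Y;\Z)=0$ for $i\le n+1$. Hence $H^k(W,\R)\to H^k(Y,\R)$ is injective. Lemma (\ref{leaflemma}) shows that $a$ vanishes on $Y$. So $a$ vanishes on $W$.

The bundle $W$ is pulled back from the diagonal $BSO(n)\to BSO(n)\times BSO(n)$. The real cohomology of its fibre is an exterior algebra on transgressive classes. These transgress to $p_i(T)-p_i(V)$ for $2i<n$ and, when $n$ is even, to $e(T)-e(V)$. By the Hirsch lemma, $H^*(W,\R)$ is the cohomology of
\[
A(X)\otimes\Omega(N)\otimes{\textstyle\bigwedge}(h_i:\ 2i<n)\otimes{\textstyle\bigwedge}(\eta),\qquad dh_i=p_i,\qquad d\eta=e(T)-e(V).
\]
Here $\eta$ has degree $n-1$, and is omitted when $n$ is odd.

A form representing $a$ has a primitive of degree $k-1\le n-1$ in this algebra. The generators $h_i$ with $4i>n$ have degree at least $n$, so they do not occur in it. The primitive thus has the form $u+t\eta$ with $u\in K(X)\otimes\Omega(N)$.

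If $k<n$ or $n$ is odd, then $t=0$. Otherwise $t$ has degree zero. Comparing coefficients of $\eta$ gives $dt=0$, so $t$ is a constant. In all cases
\[
a-t\,e(T)+t\,e(V)=0\qquad\text{in}\quad H^*(K(X))\otimes H^*(N,\R).
\]
When $n$ is even, the component in $H^0(K(X))\otimes H^n(N,\R)$ is $t\,e(V)$, so $t=0$. The component in $H^k(K(X))\otimes H^0(N,\R)$ now shows that $a$ is Pontryagin exact.
\end{proof}

Over $\oB$ the criterion involves only $M$.

\begin{corollary}\label{bar}
A class in $H^k(M,\R)$ extends to a class on $X_{\oB}$ with zero anomaly if and only if it is Pontryagin exact on $M$. A gerbe of any degree is equivariant over $\oB$ if and only if its real class is Pontryagin exact on $M$.
\end{corollary}
\begin{proof}
We may assume $k\le n$. Pontryagin exactness is preserved by restriction to the fibre $M$. It is also preserved by pullback along the projection $X_{\oB}\simeq\oB\times M\to M$, since $T$ is the pullback of $TM$. Now apply theorem (\ref{main}).
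\end{proof}

\begin{ex}
Suppose that $\Diff_0(M)^\delta$ acts on a gerbe of degree four. Then the real class of the gerbe is a multiple of $p_1(M)$. Conversely, it acts on the gerbe with class $mp_1(M)$ for every integer $m$. If all real Pontryagin classes of $M$ vanish, then it acts on no non-torsion gerbe of any degree.
\end{ex}

\section{Splitting the extension of 2-groups}\label{split}

We return to Dixmier-Douady gerbes. Those with flat connection are classified by $H^2(M,\T^\delta)$, and the class of the underlying gerbe is given by the Bockstein $\beta$. We say that $\CC$ has a \emph{$G^\delta$-equivariant flat connection} if $c=\beta(u)$ for some $u$ that extends to $H^2(X,\T^\delta)$, where $X=X_{BG^\delta}$.

\begin{theorem}\label{flat}
The sequence (\ref{seq}) splits over $G^\delta$ if and only if $\CC$ has a $G^\delta$-equivariant flat connection. In particular, $c$ must then be torsion.
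\end{theorem}
\begin{proof}
By remark (\ref{obs}), theorem (\ref{main}) and remark (\ref{low}), the sequence splits exactly when $c$ extends to a class $\tilde c\in H^3(X,\Z)$ with $\tilde c_\R=0$. These classes $\tilde c$ are the Bocksteins of the classes in $H^2(X,\T^\delta)$.
\end{proof}

Finitely many diffeomorphisms suffice to exclude all non-torsion gerbes.

\begin{proposition}\label{fg}
There is a finitely generated subgroup $\Lambda\subset\Diff_0(M)$ such that every $a\in H^3(X_{B\Lambda},\R)$ with $\alpha(a)=0$ restricts to zero on $M$. Consequently $\Lambda$ acts on no gerbe with non-torsion class.
\end{proposition}
\begin{proof}
We may assume $n\ge3$. Take $G=\Diff_0(M)$ and $B=BG^\delta$. Since $SO(n)$ has no real homology in degrees one and two, $H_3(P,\R)\to H_3(X,\R)$ is onto. By proposition (\ref{key}), so is $H_3(BG_1^\delta,\R)\to H_3(X,\R)$.

Let $z_1,\dots,z_r$ be a basis of $H_3(M,\R)$. Choose $y_j\in H_3(BG_1^\delta,\R)$ with the same image in $H_3(X,\R)$ as $z_j$. Homology commutes with the filtered colimit over the finitely generated subgroups of $G$. So there is a finitely generated $\Lambda$ such that each $y_j$ comes from $B(\Lambda\cap G_1)$ and equals $z_j$ in $H_3(X_{B\Lambda},\R)$. Lemma (\ref{leaflemma}) gives $\langle a,z_j\rangle=\langle a,y_j\rangle=0$.
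\end{proof}

\begin{rem}
The proof only evaluates functions at a point, so it also applies to gerbes banded by continuous functions. An action on a continuous-trace $C^*$-algebra makes the associated gerbe equivariant \cite{KMRW}. Hence the action of $\Lambda$ on $M$ lifts to no separable continuous-trace algebra with spectrum $M$ and non-torsion Dixmier-Douady class.
\end{rem}

We now make theorem (\ref{flat}) explicit for $G=\Diff_0(M)$. Let $X^{\rm top}=EG\times_GM$ be the Borel construction of the topological group.

\begin{definition}
The \emph{swept subgroup} $S(M)$ is the kernel of $H_2(M,\Z)\to H_2(X^{\rm top},\Z)$.
\end{definition}

The space $BG$ is simply connected, so $\pi_3BG\to H_3(BG,\Z)$ is onto. The Serre spectral sequence then shows that $S(M)$ is generated by two kinds of classes. These are the tori $(s,t)\mapsto\varphi_t(\gamma(s))$, for loops $\varphi$ in $G$ and $\gamma$ in $M$, and the spheres $v\mapsto\varphi_v(x)$, for maps $\varphi:S^2\to G$.

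By the universal coefficient theorem, a torsion class $c\in H^3(M,\Z)$ is the same as a character $\hat c$ of the torsion subgroup of $H_2(M,\Z)$. We fix the sign so that $\beta(u)=c$ exactly when $u:H_2(M,\Z)\to\T$ extends $\hat c$.

\begin{theorem}\label{explicit}
Let $G=\Diff_0(M)$, and consider the following conditions.
\begin{enumerate}
\item[(a)] The class $c$ is torsion, and $\hat c$ is trivial on the torsion subgroup of $S(M)$.
\item[(b)] The Lie group $G$ acts smoothly on $\CC$. That is, $c$ extends to a class in $H^2(G^\bullet\times M,\ul\T)$.
\item[(c)] The sequence (\ref{seq}) splits over $G^\delta$.
\end{enumerate}
Then (a) implies (b), and (b) implies (c). If $n\not\equiv1\pmod4$, all three are equivalent.
\end{theorem}
\begin{proof}
Assume (a). Since $\T$ is divisible, $\hat c$ extends to a character $u$ of $H_2(M,\Z)$ that is trivial on $S(M)$. For the same reason $u$ extends to a character of $H_2(X^{\rm top},\Z)$. This is a class in $H^2(G^\bullet\times M,\T^\delta)$, and the map of sheaves $\T^\delta\to\ul\T$ gives (b). Restricting to $G^\delta$ gives (c).

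Now assume (c), with $n\not\equiv1\pmod4$ and $n\ge3$; for $n\le2$ there is nothing to prove. By theorem (\ref{flat}), $c$ is torsion and $\hat c$ extends to a character that factors through $H_2(X,\Z)$. It suffices to show that every $z\in S(M)$ maps to zero in $H_2(X,\Z)$.

There is a fibration $\oB\to X\to X^{\rm top}$. Since $H_1(\oB,\Z)=0$, the sequence
\[
H_2(\oB,\Z)\to H_2(X,\Z)\to H_2(X^{\rm top},\Z)
\]
is exact. So the image of $z$ in $H_2(X,\Z)$ comes from some $y\in H_2(\oB,\Z)$. The projection $X\to BG^\delta$ kills $z$, and therefore $y$ maps to zero in $H_2(BG^\delta,\Z)$. Lemma (\ref{inj}) in the appendix gives $y=0$.
\end{proof}

\begin{ex}
For $M=S^1\times\R P^3$, rotation of the first factor sweeps out $H_2(M,\Z)=\Z/2$. So $\Diff_0(M)^\delta$ acts only on the trivial gerbe, although a non-trivial torsion gerbe exists.

Suppose instead that $M$ is hyperbolic. Then $\pi_2M=0$, and every orbit of a loop of diffeomorphisms is central in $\pi_1M$, hence trivial. Each swept torus therefore factors through a circle up to homotopy, and $S(M)=0$. In this case $\Diff_0(M)^\delta$ acts on a gerbe exactly when its class is torsion.
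\end{ex}

\section{Recovering a gerbe from its symmetries}\label{recover}

In this section and the next, $G=\Diff_0(M)$, and $M'$ is a second closed connected oriented manifold.

\begin{theorem}\label{recon}
Let $\CC$ and $\CC'$ be gerbes over $M$ and $M'$, with classes $c$ and $c'$. Suppose that $\Sym(\CC)$ and $\Sym(\CC')$ are equivalent as abstract 2-groups. Then there is a diffeomorphism $w:M\to M'$ such that $w^*c'-c$ or $w^*c'+c$ is torsion.
\end{theorem}

We need three lemmas. The first recovers the manifold.

\begin{lemma}\label{fil}
Let $D\subset\Diff(M)$ and $D'\subset\Diff(M')$ be subgroups containing the identity components. Every non-trivial normal subgroup of $D$ contains $\Diff_0(M)$. Every isomorphism $D\to D'$ agrees on $\Diff_0(M)$ with conjugation by a diffeomorphism $M\to M'$.
\end{lemma}
\begin{proof}
The centralizer of $\Diff_0(M)$ in $\Diff(M)$ is trivial. A non-trivial normal subgroup of $D$ therefore meets $\Diff_0(M)$ non-trivially, and contains it by simplicity. So an isomorphism $D\to D'$ restricts to an isomorphism of the identity components. Any such isomorphism is conjugation by a diffeomorphism, by Filipkiewicz's theorem \cite{Fi}; see also \cite[Chapter 7]{Ba} and \cite{Ry}.
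\end{proof}

Put $A=C^\infty(M,\T)$, and let $A_0\subset A$ be the subgroup of functions $e^{iu}$ with $u\in C^\infty(M)$. Then $A/A_0=H^1(M,\Z)$.

\begin{lemma}\label{theta}
Let $\theta$ be an automorphism of the abstract group $A$ that commutes with $G$. Then $\theta$ acts on $A_0$ as the identity or as inversion.
\end{lemma}
\begin{proof}
Fix $y\in M$ and put $\ell(u)=\theta(e^{iu})(y)$. This is a homomorphism $C^\infty(M)\to\T$, invariant under the stabilizer of $y$.

We claim that $\ell(u)=1$ whenever $u(y)=0$. By a partition of unity, we may assume that $u$ is supported in the interior of a coordinate cube. Choose $f\in C^\infty(M)$ equal to the coordinate $x_1$ on the cube. For a large constant $C$, the formula
\[
g(x_1,\dots,x_n)=(x_1+u/C,\ x_2,\dots,x_n)
\]
defines an element of $G$, supported in the support of $u$. It fixes $y$, and $u=g^*(Cf)-Cf$. This proves the claim.

The constant functions are the fixed points of $G$ in $A$, so $\theta$ restricts to an automorphism $\lambda$ of $\T$. The claim shows that $\theta(e^{iu})=\lambda\circ e^{iu}$ for every $u$. The left side is smooth. Taking $u$ to be a coordinate near some point, we see that $\lambda$ is continuous. Hence $\lambda(z)=z^{\pm1}$.
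\end{proof}

Next consider the spectral sequence (\ref{ss}) for $B=\oB$ and $F=\ul\T$.

\begin{lemma}\label{d3}
For every $c\in H^3(M,\Z)=E_2^{0,2}$ we have $d_2c=0$. The differential $d_3$ is a homomorphism $H^3(M,\Z)\to H^3(\oB,A)$. Its image lies in the image of $H^3(\oB,A_0)$, and its kernel consists of torsion classes.
\end{lemma}
\begin{proof}
The connecting map of the exponential sequence sends this spectral sequence to the Serre spectral sequence of $X_{\oB}\simeq\oB\times M$, with a shift of one in $q$. The latter degenerates. The map is an isomorphism on the rows $q\ge1$, and on the row $q=0$ it is induced by $A\to A/A_0$. It follows that $d_2c=0$.

By part (3) of theorem (\ref{MT}), $E_2^{1,1}=H^1(\oB,H^2(M,\Z))=0$. So $E_3^{3,0}=H^3(\oB,A)$. The same comparison shows that $d_3c$ maps to zero in $H^3(\oB,A/A_0)$, so it comes from $H^3(\oB,A_0)$.

Finally, if $d_3c=0$, then $c$ survives the spectral sequence. The corresponding gerbe is equivariant over $\oB$, and corollary (\ref{bar}) gives $c_\R=0$.
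\end{proof}

\begin{proof}[Proof of theorem (\ref{recon})]
The equivalence induces an isomorphism $\Pi\to\Pi'$ of the groups (\ref{Pi}), and a compatible isomorphism $\theta:C^\infty(M,\T)\to C^\infty(M',\T)$. It carries the Postnikov invariant of $B\Sym(\CC)$ to that of $B\Sym(\CC')$.

Diffeomorphisms act faithfully on circle-valued functions. So $H^2(M,\Z)$ is exactly the kernel of the action of $\Pi$ on $C^\infty(M,\T)$. We thus obtain an isomorphism $\Diff(M)_c\to\Diff(M')_{c'}$. Using lemma (\ref{fil}), we identify $M'$ with $M$ so that this isomorphism is the identity on $G$. Then $\theta$ commutes with $G$, and by lemma (\ref{theta}) it acts on $A_0$ by a sign $\epsilon$.

The preimage of $G$ in $\Pi$ is a central extension of $G$. Since $d_2c=0$, the homomorphism $\pi_1\oB\to G^\delta$ lifts to it. The lift is unique because $\pi_1\oB$ is perfect. The same holds for $\Pi'$, so the isomorphism $\Pi\to\Pi'$ carries one lift to the other.

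By remark (\ref{obs}), pulling back the Postnikov invariants along these lifts gives $d_3c$ and $d_3c'$, up to a common sign. Hence $d_3c'=\theta_*d_3c$. Since $d_3c$ comes from $H^3(\oB,A_0)$, we have $\theta_*d_3c=\epsilon\,d_3c$. So $d_3(c'-\epsilon c)=0$, and $c'-\epsilon c$ is torsion by lemma (\ref{d3}).
\end{proof}

\begin{rem}
A gerbe and its dual have equivalent symmetry 2-groups, so the sign is necessary. Some ambiguity by torsion is also necessary. The obstruction to lifting the frame bundle to a spin double cover of $GL_n(\R)$ defines a gerbe with class $W_3(M)$, on which all diffeomorphisms act. Tensoring $\CC$ with this gerbe does not change $\Sym(\CC)$. The class $W_3$ is non-zero on $SU(3)/SO(3)$.
\end{rem}

\section{The Automorphism Group of an Exact Courant Algebroid}\label{courant}

For a closed 3-form $H$, let $E_H$ be $TM\oplus T^*M$ with the $H$-twisted Courant bracket. When $H$ is the suitably normalized curvature of a gerbe, this is the algebroid that Collier obtains from connective symmetries \cite{Co}. Its automorphisms are the pairs $(\varphi,b)$ of a diffeomorphism and a 2-form with $\varphi^*H-H=db$. They form an extension
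\begin{equation}\label{cseq}
0\to Z^2\to\Aut(E_H)\to\Diff(M)_{[H]}\to1,
\end{equation}
where $Z^2$ is the space of closed 2-forms \cite{Gu}\cite{RT}.

The class $o(H)\in H^2(G^\delta,Z^2)$ of this extension is linear in $H$. It is represented by $\delta b$, for any 1-cochain $b$ with $db=\delta H$. Here $\delta$ is the group coboundary.

Suppose that $o(H)$ pulls back to zero on a space $B$ over $BG^\delta$. Then there is $b\in C^1(B,\Omega^2(M))$ with $db=\delta H$ and $\delta b=0$. With the appropriate sign, $H\pm b$ is a cocycle in the double complex of \S\ref{derham}, and its component with $q=0$ vanishes. Thus
\begin{equation}\label{oH}
o(H)|_B=0\quad\Longrightarrow\quad [H]\text{ extends to a class on }X_B\text{ with zero anomaly.}
\end{equation}

\begin{lemma}\label{schur}
Let $n\ge2$, and let $\theta$ be an additive automorphism of $Z^2$ that commutes with $G$. Then $\theta$ acts on the exact forms as multiplication by a non-zero real number.
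\end{lemma}
\begin{proof}
Fix $y\in M$, and let $\gamma$ be a 1-form whose 1-jet at $y$ is zero. We claim that $\theta(d\gamma)_y=0$. By a partition of unity, we may assume that $\gamma=u\,dx_j$, where $u$ is supported in the interior of a coordinate cube and has zero 1-jet at $y$.

Choose $i\ne j$. For large $C$, let $g\in G$ replace $x_i$ by $x_i+u/C$ and preserve the other coordinates. Let $\sigma$ be a 1-form on $M$ equal to $Cx_i\,dx_j$ on the cube. Then $\gamma=g^*\sigma-\sigma$, so
\[
\theta(d\gamma)=g^*\theta(d\sigma)-\theta(d\sigma).
\]
This vanishes at $y$, because $g$ has the same 1-jet there as the identity. The claim follows.

If $(d\gamma)_y=0$, then $\gamma$ differs by an exact form from a form with zero 1-jet at $y$. Hence $\theta(d\gamma)_y=\ell_y((d\gamma)_y)$ for an additive endomorphism $\ell_y$ of $\bigwedge^2T_y^*M$. This endomorphism commutes with $GL^+(T_yM)$. In particular it commutes with positive scalars, so it is $\R$-linear. The representation $\bigwedge^2T_y^*M$ is absolutely irreducible, so $\ell_y$ is a scalar. The scalar is independent of $y$ because $G$ is transitive, and it is non-zero because $\theta$ is injective.
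\end{proof}

\begin{theorem}
\begin{enumerate}
\item[(1)] The sequence (\ref{cseq}) splits over $G^\delta$ if and only if $H$ is exact. The same holds over the finitely generated group $\Lambda$ of proposition (\ref{fg}).
\item[(2)] Let $H'$ be a closed 3-form on $M'$, and suppose that $\Aut(E_H)$ and $\Aut(E_{H'})$ are isomorphic as abstract groups. Then $w^*[H']=t[H]$ for some diffeomorphism $w:M\to M'$ and some real number $t\ne0$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $H=db$, then $\varphi\mapsto(\varphi,\varphi^*b-b)$ is a splitting. Conversely, a splitting over $\Lambda$ forces $[H]=0$, by (\ref{oH}) and proposition (\ref{fg}). This proves (1).

For (2), lemma (\ref{fil}) shows that $\Diff(M)_{[H]}$ has no non-trivial abelian normal subgroup. So $Z^2$ is the largest abelian normal subgroup of $\Aut(E_H)$, and the isomorphism descends to the quotients in (\ref{cseq}). By lemma (\ref{fil}) again, we may identify $M'$ with $M$ so that the induced isomorphism is the identity on $G$. We may assume $n\ge3$.

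The isomorphism restricts to an automorphism $\theta$ of $Z^2$ that commutes with $G$, and $o(H')=\theta_*o(H)$. Let $t$ be the scalar given by lemma (\ref{schur}).

Now pull back to $\oB$. Up to sign, the image of $o(H)$ in $H^2(\oB,H^2(M,\R))$ is $d_2[H]$ in the Serre spectral sequence of $X_{\oB}\simeq\oB\times M$. This is zero. So over $\oB$ the class $o(H)$ has a representative with values in exact forms, and $\theta_*o(H)=t\,o(H)$ there. Hence $o(H'-tH)|_{\oB}=0$. By (\ref{oH}) and corollary (\ref{bar}), the form $H'-tH$ is exact.
\end{proof}

\appendix
\section{Appendix}

We prove the lemma used in theorem (\ref{explicit}). Its rational form is contained in Nariman's paper \cite[\S2]{N2}, and we follow his argument. The integral statement needs one more step, which uses a finite subgroup of $SO(n)$. All homology has integer coefficients unless we indicate otherwise.

\begin{lemma}\label{inj}
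Let $G=\Diff_0(M)$, with $n\ge3$ and $n\not\equiv1\pmod4$. Then $H_2(\oB)\to H_2(BG^\delta)$ is injective.
\end{lemma}
\begin{proof}
Put $\pi=\pi_{n+2}(\oG)$. By part (2) of theorem (\ref{MT}), we have $\pi=H_{n+2}(\oG)$. For the same reason, $\Sect_c(M)$ is simply connected and has second homotopy group $H^n(M,\pi)=\pi$. By part (1), $H_2(\oB)=\pi$.

The total space of a flat $M$-bundle over a closed oriented surface carries a foliation of codimension $n$. Taking its fundamental class defines a homomorphism $H_2(BG^\delta)\to H_{n+2}(B\Gamma_n^+)$. We claim that the composite
\[
\pi=H_2(\oB)\to H_2(BG^\delta)\to H_{n+2}(B\Gamma_n^+)
\]
is, up to sign, the map $\iota$ induced by $\oG\to B\Gamma_n^+$. Indeed, an element of $\pi_2\Sect_c(M)$ is a map $S^2\times M\to B\Gamma_n^+$ obtained by altering the constant family on a ball by an element of $\pi$. The constant family factors through $M$, so it contributes zero to $H_{n+2}$.

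It remains to show that $\iota$ is injective. The Serre exact sequence contains
\[
H_{n+3}(B\Gamma_n^+)\to H_{n+3}(BSO(n))\to H_{n+2}(\oG)\xrightarrow{\ \iota\ }H_{n+2}(B\Gamma_n^+),
\]
so we must show that the first map is onto.

The rational cohomology of $BSO(n)$ lies in degrees divisible by four and, for $n$ even, in degrees $n+4j$. The degree $n+3$ is not among these. All torsion in $H_*(BSO(n))$ has order two. Hence every element of $H_{n+3}(BSO(n))$ is the Bockstein of a class in $H_{n+4}(BSO(n),\Z/2)$.

Let $D\subset SO(n)$ be the finite subgroup of diagonal matrices. The map $BD\to BSO(n)$ is injective on mod 2 cohomology, hence onto in mod 2 homology. By naturality of the Bockstein, it is onto on $H_{n+3}$. Finally, the linear action of $D$ on $\R^n$ lifts this map to $B\Gamma_n^+$.
\end{proof}

\end{document}
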